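\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof} }{\hfill $\Box$\end{trivlist}}
\newenvironment{definition}{\begin{trivlist}\item[]{\bf Definition}\em\ }{\end{trivlist}}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark} }{\end{trivlist}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}

\title{A short proof that compact Prym fibrations deform to Hitchin
systems\footnote{2020 {\em Mathematics Subject Classification.\/} 14D06, 14J42, 14H70.}}
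\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sawon and Shen's theorem that the Prym fibration of a K3 double
cover of a del Pezzo surface deforms to a compactified $\SP$-Hitchin system.
\end{abstract}

\section{Introduction}

The Jacobians of a family of curves in a symplectic surface form an integrable system. A K3
surface $S$ yields the compact Beauville-Mukai system~\cite{beauville,mukai}, and the
cotangent bundle $K_{\Sigma}$ of a curve $\Sigma$ yields the non-compact $\GL$-Hitchin
system~\cite{hitchin}. When $\Sigma$ is a hyperplane section of $S$, the K3 surface
degenerates to the cone $\overline{K}_{\Sigma}$ obtained by adding one point to
$K_{\Sigma}$. Donagi, Ein, and Lazarsfeld~\cite{del} deduced that the first system
degenerates to a compactification of the second.

Both systems have versions with Prym varieties in place of Jacobians. Curves in
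$K_{\Sigma}$ that are symmetric under $-1$ lead to the $\SP$-Hitchin system. If $S$ is a
double cover of a del Pezzo surface $T$, branched over $\Delta$, then the curves lying over
$|n\Delta|$ lead to the {\em K3-del Pezzo system}. The aim of this article is to give a
simpler proof of the following theorem.

\begin{thm}[Sawon and Shen~\cite{ss}]
\label{intro}
Let $S\to T$ be a K3 double cover of a del Pezzo surface, with ramification curve $\Sigma$,
and let $n\geq 1$. There is a flat proper family $\cP\to\PP^1$ of Lagrangian fibrations
whose fibre over each $t\neq 0$ is the K3-del Pezzo system, and whose fibre over $0$ is a
natural compactification of the $\SP(2n,\C)$-Hitchin system of $\Sigma$.
\end{thm}

Compactification is meant as in~\cite{del,ss}: $\cP_0$ is a projective scheme of sheaves on
$\overline{K}_{\Sigma}$, fibred over the projective completion of the Hitchin base, and its
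part over the Hitchin base is the Hitchin system. As in those papers, we do not determine
whether $\cP_0$ has further components at infinity.

The theorem was announced in~\cite{sawon}. The proof in~\cite{ss} builds a family of double
covers by blowing up and down, forms a relative moduli space, and constructs a rational
involution on it from $\mathcal{E}xt^2$ sheaves on a threefold with a log canonical
singularity. Franco~\cite{franco} follows involutions through the degeneration
of~\cite{del} in much greater generality, and shows that the symplectic forms deform too.
See also Zhao~\cite{zhao} for moduli of sheaves and deformation to the normal cone.

We obtain the family of~\cite{ss} inside one fixed moduli space, that of sheaves on the
anticanonical cone over $T$. The surfaces are given by a single equation $f=t^2z^2$, and
$\cP$ is the closure of the smooth Prym varieties. Rescaling $z$ identifies the fibres over
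$t\neq 0$. A dimension count identifies the fibre over $0$: limits of Prym sheaves are
self-dual, and among self-dual Higgs bundles only the symplectic ones have enough moduli to
form a component of that fibre. This last step is left to the reader in~\cite{ss}. No
birational modification or analysis of singularities of the cone is needed, and $\Sigma$ may
be hyperelliptic.

Several ingredients are borrowed. The pencil of surfaces is that of~\cite{del}, and its
description by a $\C^*$-action is classical. The Prym involution goes back to Markushevich
and Tikhomirov~\cite{mt}, and closures are used in~\cite{asf,ss}. Lemma~\ref{dual} is due to
Maican~\cite{maican}; we include its short proof. The decomposition of self-dual objects in
Lemma~\ref{small} is standard, see for instance Serman~\cite{serman}.

Section~2 places the Beauville-Mukai and $\GL$-Hitchin systems in one moduli space.
Section~3 recalls the two Prym fibrations and proves Theorem~\ref{intro}, in the more
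precise form of Theorem~\ref{main}.

\section{Beauville-Mukai and $\GL$-Hitchin systems on a cone}

\subsection{A pencil of surfaces}

Let $T$ have degree $d$, put $L=K_T^{-1}$, and let $f\in\HH^0(T,L^2)$ be an equation of the
branch curve $\Delta\cong\Sigma$. By adjunction $L|_{\Delta}\cong K_{\Sigma}$, so $\Sigma$
has genus $g=d+1$. Put $R=\bigoplus_{k\geq 0}\HH^0(T,L^k)$. Kodaira vanishing gives
$\HH^1(T,L^k)=0$ for all integers $k$, and hence
\begin{equation}
\label{ring}
R/fR=\bigoplus_{k\geq 0}\HH^0(\Sigma,K_{\Sigma}^k).
\end{equation}
The cone $W=\mathrm{Proj}\,R[z]$, with $\deg z=1$, is the total space of $p:L\to T$ together
with one point, the apex. Its ample line bundle $\cO(1)$ is $p^*L$ away from the apex, and
$z$ is the tautological section. The group $\C^*$ acts on $W$ by scaling the fibres of $L$.
We write $\sigma$ for the action of $-1$.

For $t\in\C$ consider the $\sigma$-invariant surface
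$$X_t=\{f=t^2z^2\}\subset W.$$
Then $X_1=S$, with covering involution $\sigma$, and $X_t=t^{-1}\cdot S$ for $t\neq 0$.
By~(\ref{ring}) we have $X_0=\overline{K}_{\Sigma}$, and $X_0/\sigma$ is the one-point
compactification $\overline{K^2_{\Sigma}}$ of $K^2_{\Sigma}$. The total space of $L$ has
canonical bundle $p^*L^{-2}$, so $1/(f-t^2z^2)$ is a rational three-form on it. Its residue
$\omega_t$ is a symplectic form on $X_t$ away from the apex. It depends algebraically on
$t$, and $\sigma^*\omega_t=-\omega_t$.

\subsection{The moduli space}
\label{moduli}

Let $\cM$ be Simpson's projective moduli space~\cite{simpson1} of semistable sheaves $\cF$
on $W$ with $\chi(\cF(k))=4ndk$. Since $\chi(\cF)=0$, semistability means that $\cF$ is pure
and has no subsheaf with $\chi>0$. We represent points by polystable sheaves. The group
$\C^*$ acts on $\cM$.

Recall that $\cM$ is a good quotient of an open subset of a Quot scheme, on which being
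annihilated by a given equation is a closed invariant condition. So the moduli space of
sheaves on $X_t$ is a closed subscheme of $\cM$, and the pairs $(\cF,t)$ with $\cF$ a sheaf
on $X_t$ form a closed subset of $\cM\times\C$. Recall also that the support cycles of a flat
family of sheaves define a morphism to the Chow variety~\cite{fogarty}, which therefore
receives a morphism from $\cM$.

Take $t=1$. The Beauville-Mukai system $\cM_S(v)$ consists of the $\Sigma$-semistable
sheaves on $S$ with Mukai vector $v=(0,[2n\Sigma],-4n^2d)$. Its general point is a line
bundle of degree zero on a smooth curve in $|2n\Sigma|$. Tensoring with $\cO(n)$ embeds
$\cM_S(v)$ in $\cM$ as a closed subscheme.

Take $t=0$, and fix a square root of $K_{\Sigma}$. A pure sheaf $\cF$ on $X_0$ whose support
misses the apex is the same thing as a Higgs bundle $(E,\phi)$, where
$E=p_*\cF\otimes K_{\Sigma}^{-1/2}$ and $\phi$ is multiplication by $z$
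\cite[Section~6]{simpson2}. Here $\deg E=\chi(\cF)$, subsheaves of $\cF$ correspond to
$\phi$-invariant subsheaves of $E$, and the support cycle of $\cF$ is the divisor of
$\det(z-\phi)$. Thus the moduli space $\cM_{\GL}$ of semistable Higgs bundles of rank $2n$
and degree zero is a locally closed subscheme of $\cM$.

\subsection{Duality}

Embed $W$ in some $\PP^m$ by a power of $\cO(1)$. For a pure one-dimensional sheaf $\cF$ put
$$\cF^D=\mathcal{E}xt^{m-1}_{\PP^m}(\cF,\omega_{\PP^m}).$$
The other $\mathcal{E}xt$ sheaves vanish, $\cF^D$ is pure, and $\cF^{DD}\cong\cF$
\cite[Propositions~1.1.6 and~1.1.10]{hl}.

\begin{lemma}[Maican~\cite{maican}]
\label{dual}
The rule $\tau(\cF)=\sigma^*\cF^D$ defines a morphism $\tau:\cM\to\cM$.
\end{lemma}

\begin{proof}
Serre duality gives $\chi(\cF^D(k))=-\chi(\cF(-k))$, so the Hilbert polynomial is preserved.
A saturated subsheaf $\cG\subset\cF^D$ gives a quotient $\cG^D$ of $\cF$, whence
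$\chi(\cG)=-\chi(\cG^D)\leq 0$. Thus $\cF^D$ is semistable.

A pure one-dimensional sheaf on $\PP^m$ has projective dimension $m-1$. A flat family of
them therefore has a locally free resolution of length $m-1$, which restricts to a
resolution of each member. Apply $\mathcal{H}om(-,\omega_{\PP^m})$. On each fibre the
resulting complex is exact except at its last term, so the last cokernel is flat over the
base, with fibres $\cF^D$. Being an $\mathcal{E}xt$ sheaf of the family, it is annihilated
by the ideal of $W$. Hence duality acts on the moduli functor, and so on $\cM$.
\end{proof}

By Grothendieck duality, $\cF^D=\mathcal{H}om(\cF,\omega_C)$ whenever $\cF$ lives on a
Cohen-Macaulay curve $C$. For a spectral curve, which is finite over $\Sigma$, this gives
$p_*\cF^D=(p_*\cF)^{\vee}\otimes K_{\Sigma}$, with $z$ acting by the transpose. Since
$\sigma$ changes the sign of $z$, on $\cM_{\GL}$ we have
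\begin{equation}
\label{higgsdual}
\tau(E,\phi)=(E^{\vee},-\phi^{\vee}).
\end{equation}

\section{$\SP$-Hitchin and K3-del Pezzo systems}

From now on we write $N=n(2n+1)d$.

\subsection{$\SP$-Hitchin systems}

A Higgs bundle $(E,\phi)$ is symplectic, respectively orthogonal, if $E$ carries a
non-degenerate alternating, respectively symmetric, form for which $\phi$ is skew-adjoint.
Let $\cM_{\SP}$ be the moduli space of semistable symplectic Higgs bundles of rank $2n$. For
these $\det(z-\phi)=z^{2n}+a_1z^{2n-2}+\cdots+a_n$, and the coefficients define the
$\SP$-Hitchin system~\cite{hitchin}
$$\cM_{\SP}\longrightarrow A_{\SP}=\bigoplus_{j=1}^n\HH^0(\Sigma,K_{\Sigma}^{2j})\cong\C^N.$$
We use the following general facts, valid on every curve of genus $g=d+1\geq 2$.

\begin{thm}[\cite{simpson2,hss,go,ls}]
\label{known}
The space $\cM_{\SP}$ is a normal irreducible variety of dimension $2N$, and forgetting the
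form is a closed embedding $\cM_{\SP}\hookrightarrow\cM_{\GL}$.
\end{thm}

The references combine as follows. Simpson~\cite[Sections~9 and~10]{simpson2} gives
homeomorphisms from $\cM_{\SP}$ and $\cM_{\GL}$ to the character varieties of $\Sigma$, and
isomorphisms between the formal neighbourhoods of corresponding points. Both are built from
harmonic metrics, so they are compatible with $\SP\subset\GL$, and it suffices to consider
the $\SP$-character variety. This is normal of pure dimension $2N$ \cite[Theorem~G]{hss} and
connected~\cite{go}. Its coordinate ring is generated by traces
\cite[Proposition~1]{ls}, and these come from the $\GL$-character variety.

\begin{lemma}
\label{small}
The fixed points of $\tau$ in $\cM_{\GL}\setminus\cM_{\SP}$ form a set of dimension less
than $2N$.
\end{lemma}

\begin{proof}
By~(\ref{higgsdual}), duality permutes the stable summands of a fixed point $(E,\phi)$.
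Those that are not self-dual come in pairs $G\oplus G^{\vee}$, and such a pair is
symplectic. A self-dual stable summand has an invariant form that is unique up to scale, and
hence alternating or symmetric. So $E=E_0\oplus E_1\oplus\cdots\oplus E_k$, where $E_0$ is
symplectic (possibly zero) and the other $E_i$ are stable and orthogonal. Outside
$\cM_{\SP}$ we have $k\geq 1$. Let $r_i$ be the rank of $E_i$.

The summand $E_0$ has $r_0(r_0+1)d$ moduli. For $i\geq 1$ the first order deformations of
$E_i$ as an orthogonal Higgs bundle are $\mathbb{H}^1$ of the complex
$\mathfrak{so}(E_i)\to\mathfrak{so}(E_i)\otimes K_{\Sigma}$. Stability kills
$\mathbb{H}^0$ and its Serre dual $\mathbb{H}^2$, so
$\dim\mathbb{H}^1=r_i(r_i-1)d$ by Riemann-Roch. For each of the finitely many choices of
ranks, the number of moduli is thus at most
$$r_0(r_0+1)d+\sum_{i\geq 1}r_i(r_i-1)d<\sum_{i\geq 0}r_i(r_i+1)d\leq 2n(2n+1)d=2N.$$
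\end{proof}

\subsection{K3-del Pezzo systems}

Let $D\in|n\Delta|$ have smooth preimage $C\subset S$. The genera of $C$ and $D$ are
$4n^2d+1$ and $n(2n-1)d+1$. Hence the Prym variety, the identity component of
$\{\xi\in\mathrm{Jac}^0C\mid\sigma^*\xi^{\vee}\cong\xi\}$, has dimension $N$.

\begin{definition}
The K3-del Pezzo system is the closure $\cP_{S/T}\subset\cM_S(v)$ of the union of these Prym
varieties, together with its support map to $|n\Delta|$.
\end{definition}

\begin{remark}
In~\cite{ss}, following~\cite{mt,asf,matteini}, this variety is introduced as the component
through $\cO_C$ of the fixed locus of an involution extending
$\xi\mapsto\sigma^*\xi^{\vee}$. The union of the Prym varieties is irreducible and open in
that fixed locus, so the definitions agree. Here, as in~\cite{bcgpsv}, we take the
irreducible component; it is called a connected component in~\cite{ss}, but is treated there
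as a variety.
\end{remark}

\subsection{The deformation}

\subsubsection{Deforming the curves}

For $0\leq j\leq n$ choose a complement $V_j$ to $f\cdot\HH^0(T,L^{2j-2})$ in
$\HH^0(T,L^{2j})$. By~(\ref{ring}) and by induction, respectively,
\begin{equation}
\label{split}
V_j\cong\HH^0(\Sigma,K_{\Sigma}^{2j})\qquad\mbox{and}\qquad
\HH^0(T,L^{2n})=\bigoplus_{j=0}^nf^{n-j}V_j.
\end{equation}
Let $B=\PP(V_0\oplus\cdots\oplus V_n)\cong\PP^N$, with $\C^*$-action
$t\cdot a=[a_0:t^2a_1:\cdots:t^{2n}a_n]$. For $(a,t)\in B\times\C$ put
$$C_{a,t}=X_t\cap\{a_0z^{2n}+a_1z^{2n-2}+\cdots+a_n=0\}.$$
These curves have the following properties.
\begin{itemize}
\item The curve $C_{a,1}$ is the preimage of $\{\sum a_jf^{n-j}=0\}\subset T$.
By~(\ref{split}), this identifies $B$ with $|n\Delta|$.
\item For $t\neq 0$ we have $t\cdot C_{a,t}=C_{t\cdot a,1}$.
\item For $t=0$, (\ref{split}) identifies $B$ with the linear system $|n\Sigma|$ on
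$\overline{K^2_{\Sigma}}$. The curve $C_{a,0}$ misses the apex exactly when $a$ lies in
$\{a_0\neq 0\}=A_{\SP}$, and then it is the spectral curve of $a$.
\end{itemize}
In particular the equation never vanishes identically on the integral surface $X_t$, so the
$C_{a,t}$ form a flat family over $B\times\C$. They have degree $4nd$, and they are
connected because they are ample.

\subsubsection{Deforming the Prym varieties}

Let $U\subset B\times\C$ be the open set where $C_{a,t}$ is smooth and misses the apex. It
meets $t=0$: take $z^{2n}+a_n=0$, where $a_n$ has simple zeros on $\Sigma$. The fixed locus
of $\xi\mapsto\sigma^*\xi^{\vee}$ on the relative Jacobian is smooth and proper over $U$.
Its identity component $\cQ\to U$ is the family of Prym varieties. Thus $\cQ$ is irreducible
of dimension $2N+1$ and smooth over $\C$, and its fibre $\cQ_0$ over $t=0$ is not empty.

\begin{lemma}
\label{prym}
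The map $\xi\mapsto(\xi(n),a,t)$ is a closed embedding $\cQ\hookrightarrow\cM\times U$, and
$\tau$ fixes each sheaf $\xi(n)$. Mukai's pairing defines a relative symplectic form on
$\cQ\to\C$, for which the Prym varieties are Lagrangian.
\end{lemma}

\begin{proof}
Put $C=C_{a,t}$ and $\cF=\xi(n)$, a stable sheaf. By adjunction $K_C=\cO_C(2n)$, so
$\chi(\cF)=0$ and $\cF^D=\xi^{\vee}(n)$. Hence $\cF\in\cM$ and $\tau(\cF)=\cF$. The map is
proper and injective, and it is injective on tangent vectors because
$\Ext^1_C(\cF,\cF)\subset\Ext^1_W(\cF,\cF)$.

Mukai's pairing on $\Ext^1_{X_t}(\cF,\cF)$ is defined by $\omega_t$ and Serre duality, so it
is algebraic in $t$. Using $\omega_t$ to identify the normal bundle of $C$ with $K_C$, we
have an exact sequence
$$0\longrightarrow\HH^1(\cO_C)\longrightarrow\Ext^1_{X_t}(\cF,\cF)\longrightarrow
\HH^0(K_C)\longrightarrow 0.$$
As for any curve in a symplectic surface, the subspace is isotropic and is paired with the
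quotient by Serre duality on $C$ \cite{beauville,dm}. The Prym variety has tangent space
$\HH^1(\cO_C)^-$, the $\sigma$-anti-invariant part. As $\sigma^*\omega_t=-\omega_t$, the
space $T_aB$ injects into $\HH^0(K_C)^-$, and both have dimension $N$. So the tangent space
of $\cQ_t$ is an extension of $\HH^0(K_C)^-$ by its dual $\HH^1(\cO_C)^-$, which proves the
last claim.
\end{proof}

Up to a scalar, this form is the restriction of the usual one on the Beauville-Mukai system
when $t\neq 0$, and on the Hitchin system when $t=0$ \cite{bbg}.

\begin{definition}
Let $\cP$ be the closure of $\cQ$ in $\cM\times B\times\C$, with its reduced structure.
\end{definition}

\begin{remark}
This is the family $\cP_{X/Y}(w)$ of~\cite{ss} over $\C$, with each sheaf twisted by
$\cO(n)$ and recorded together with its support. Indeed, write $S$ as $y^2=f$. The surfaces
used there are the hyperplane sections $y=tz$ of the cone over $S$, which are our $X_t$, and
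$\cQ$ is dense in the fixed component whose closure is taken there. Lemma~\ref{dual} makes
no exception for sheaves through the apex, so it also shows that the rational involution
of~\cite{ss} extends to a regular one. This answers the question in Section~3.3.2 of that
paper.
\end{remark}

\begin{thm}
\label{main}
The maps $\cP\to B\times\C\to\C$ extend to $\cP\to\cB\to\PP^1$, where $\cB$ is a
$\PP^N$-bundle and $\cP$ is flat and proper over $\PP^1$. Over $U$ this is the family of
Lagrangian fibrations of Lemma~\ref{prym}. Moreover:
\begin{enumerate}
\item For $t\neq 0$, the map $\cP_t\to\cB_t$ is the K3-del Pezzo system
$\cP_{S/T}\to|n\Delta|$.
\item The base $\cB_0$ is the linear system $|n\Sigma|$ on $\overline{K^2_{\Sigma}}$. The
scheme $\cP_0$ is projective, and its points over a curve in $|n\Sigma|$ are
$\tau$-invariant sheaves on $\overline{K}_{\Sigma}$ supported on the preimage of that curve.
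\item The open subscheme of $\cP_0$ lying over $A_{\SP}\subset|n\Sigma|$ is the
$\SP$-Hitchin system $\cM_{\SP}\to A_{\SP}$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\cQ$ is closed in $\cM\times U$, it is the part of $\cP$ over $U$. The variety $\cP$
is irreducible of dimension $2N+1$, projective over $\C$, and dominates $\C$. It is
therefore flat over $\C$, and every component of $\cP_0$ has dimension $2N$.

(1) The automorphism $(\cF,a,t)\mapsto(t\cdot\cF,t\cdot a,t)$ of $\cM\times B\times\C^*$
carries $\cQ|_{\C^*}$ onto $\cQ_1\times\C^*$. Taking closures, it carries $\cP|_{\C^*}$ onto
$\cP_{S/T}\times\C^*$. We use it to glue $\cP\to B\times\C$ to the product of
$\cP_{S/T}\to B$ with $\PP^1\setminus\{0\}$. This gives the extension over $\PP^1$ and
proves~(1).

(2) Consider the following conditions on $(\cF,a,t)\in\cM\times B\times\C$:
\begin{center}
$\cF$ is a sheaf on $X_t$,\qquad its support cycle is $[C_{a,t}]$,\qquad $\tau(\cF)=\cF$.
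\end{center}
They are closed by Section~\ref{moduli}, the flatness of the family $C_{a,t}$, and
Lemma~\ref{dual}. They hold on $\cQ$, so they hold on $\cP$. Setting $t=0$ gives~(2).

(3) Let $Z$ be the open subscheme in question. It contains $\cQ_0$, so it is non-empty of
pure dimension $2N$. If $(\cF,a)\in Z$, the three conditions say that $\cF$ is a
$\tau$-invariant Higgs bundle with characteristic polynomial $a$. So $Z_{\mathrm{red}}$ is
the graph of the Hitchin map over a closed subset $Z'\subset\cM_{\GL}$, which has pure
dimension $2N$ and is fixed pointwise by $\tau$. Its open subset $Z'\setminus\cM_{\SP}$ has
dimension less than $2N$ by Lemma~\ref{small}, and is therefore empty. As $\cM_{\SP}$ is
irreducible of dimension $2N$, we conclude that $Z'=\cM_{\SP}$.

It remains to see that $Z$ is reduced. Hironaka's lemma~\cite[III.9.12]{hartshorne} says
that if $t$ is an element of a local ring $A$ of a variety, $tA$ has a single minimal prime
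$\mathfrak{p}$, $t$ generates the maximal ideal of $A_{\mathfrak{p}}$, and $A/\mathfrak{p}$
is normal, then $tA=\mathfrak{p}$. This applies to $\cP$ at every point of $Z$, because
$Z_{\mathrm{red}}\cong\cM_{\SP}$ is irreducible and normal, and $\cP\to\C$ is smooth along
the non-empty open subset $\cQ_0\subset Z$. Hence $Z\cong\cM_{\SP}$ as schemes over
$A_{\SP}$.
\end{proof}

\end{document}
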